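\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\gbg}{\mbox{GBG-rank}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Infinite products for $t$-cores]{Infinite products for $t$-cores\\ with prescribed GBG-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(s,t)=1$. The GBG-rank mod $s$ splits the generating function for $t$-cores into
finitely many pieces. Berkovich and Garvan found that all the pieces are eta-quotients when
$(s,t)=(3,4)$. For every prime $s$ and every $t$ we determine which pieces are infinite
products. Apart from one known family, products occur only when
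\[
(s,t)=(3,4),\quad(2,9),\quad(5,6),
\]
and we prove new identities in the last two cases. Every other piece has a zero in
$0<|q|<1$. For arbitrary $s$ we show that, when $t>150$, the known family contains all
product formulas for $t$-cores with prescribed $s$-core. Over all $s$ and $t$ there are,
up to rescaling, only finitely many further eta-quotients.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be a partition and let $|\pi|$ be the sum of its parts. Give the cell in row $i$
and column $j$ of its Young diagram the color $j-i$ mod $s$, and write $r_j(\pi,s)$ for the
number of cells of color $j$. Berkovich and Garvan \cite{BG1} introduced the statistic
\[
\gbg(\pi,s)=\sum_{j=0}^{s-1}r_j(\pi,s)\,\omega_s^j,
\]
where $\omega_s=e(1/s)$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. For $s=2$ it is the BG-rank.

A $t$-core is a partition with no hook of length $t$. Put $n_i=r_i(\pi,t)-r_{i+1}(\pi,t)$,
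with indices read mod $t$. Garvan, Kim and Stanton \cite{GKS} showed that
$\pi\mapsto(n_0,\dots,n_{t-1})$ maps the $t$-cores bijectively onto
$L=\{\mathbf n\in\Z^t:\sum n_i=0\}$, and that $|\pi|=\sum_i(\frac t2n_i^2+in_i)$. We shall
work with the coordinates
\[
y_i=i+tn_i,\qquad 0\le i\le t-1.
\]
Let $s,t>1$ be coprime. The \emph{type} of a $t$-core is $\m=(m_0,\dots,m_{s-1})$, where
$m_j$ counts the $y_i\equiv j\pmod s$. By \cite[Theorem 1.1]{BG3},
\begin{equation}\label{gbg}
\gbg(\pi,s)=\frac{\omega_s\sum_i(\omega_s^{y_i}-\omega_s^i)}{(1-\omega_s)(1-\omega_s^t)}.
\end{equation}
So for prime $s$ the type and the GBG-rank determine each other. For every $s$, Fayers
\cite{F1} showed that the type and the $s$-core of $\pi$ determine each other. There are
$\frac1{s+t}\binom{s+t}{s}$ types. We write
\[
G_\m(q)=\sum_{\pi\text{ a $t$-core of type }\m}q^{|\pi|},
\]
\[
E(q)=\prod_{j\ge1}(1-q^j),\qquad [z;q]=\prod_{j\ge0}(1-zq^j)(1-q^{j+1}/z).
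\]
The $G_\m$ add up to $E^t(q^t)/E(q)$. We call a series a \emph{product} if it has the form
$q^c\prod_{n\ge1}(1-q^n)^{a_n}$ with bounded $a_n$. This includes all eta-quotients and
generalized eta-quotients. A product has no zeros in $0<|q|<1$.

One infinite family of products is known. Berkovich and Garvan \cite{BG2} proved that
\begin{equation}\label{C}
C_t(z;q):=\sum_{t\text{-cores }\pi}q^{|\pi|}\sum_iz^{y_i}
=E(q)E^{t-2}(q^t)\frac{[z^t;q^t]}{[z;q]}.
\end{equation}
It follows that $G_\m$ is a product whenever some $m_j\ge t-1$. For $s=2$ these types give
the two extreme values of the BG-rank, which were treated in \cite{BG1}. That paper also
asks for eta-quotient representations for the other values. Sums of eta-quotients were
found for $(s,t)=(2,5)$ in \cite{BG1}, and for $(2,7)$ by Berkovich and Yesilyurt
\cite{BY}. Then Berkovich and Garvan \cite[Section 4]{BG3} discovered that for
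$(s,t)=(3,4)$ each of the five series $G_\m$ is a single eta-quotient.

Our main result finds all identities of this kind for prime $s$.

\begin{theorem}\label{t1}
Let $s$ be prime and $(s,t)=1$. Then $G_\m$ is a product if and only if one of the
following holds:
\begin{enumerate}
\item[(i)] some $m_j\ge t-1$;
\item[(ii)] $(s,t)=(3,4)$;
\item[(iii)] $(s,t)=(2,9)$ and $\m=(7,2)$, that is, the BG-rank is $-1$;
\item[(iv)] $(s,t)=(5,6)$ and the $y_i$ mod $5$ are $h,h,h,2h,2h,3h$ in some order, where $5\nmid h$.
\end{enumerate}
In every other case $G_\m$ has a zero in $0<|q|<1$.
\end{theorem}

The products in (iii) and (iv) appear to be new.

\begin{theorem}\label{t2}
In case \textup{(iii)},
\begin{equation}\label{nine}
G_\m(q)=q^3\,\frac{E^4(q^6)E^2(q^{12})E^2(q^{18})E^2(q^{36})}{E^2(q^2)}.
\end{equation}
In case \textup{(iv)}, $h$ and $-h$ give the same series, and for $h=1,2$,
\begin{equation}\label{six}
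G_\m(q)=q^{15-5h}\,\frac{E^3(q^{15})E(q^{25})E(q^{50})E(q^{150})}{E(q^5)}\,
\frac{[q^{30h};q^{150}]}{[q^{5h};q^{25}]}.
\end{equation}
\end{theorem}

In the next two theorems $s$ may be composite.

\begin{theorem}\label{t3}
Let $t>150$ and $(s,t)=1$. If every $m_j\le t-2$, then $G_\m$ has a zero in $0<|q|<1$.
Thus the only products are those of the family \textup{(i)}.
\end{theorem}

\begin{theorem}\label{t4}
\textup{(a)} Let $(s,t)$ run over all coprime pairs. Up to factors $q^c$ and substitutions
$q\mapsto q^d$, only finitely many $G_\m$ outside the family \textup{(i)} are eta-quotients.

\textup{(b)} Let $t\ge4$ and $(s,t)=1$. The generating functions for $t$-cores with
prescribed GBG-rank mod $s$ are all products if and only if $(s,t)=(3,4)$.
\end{theorem}

The non-existence statements come from an arithmetic test for zeros of a theta series.
For $x\in\R^t$ put $\|x\|^2=\sum x_i^2-\frac1t(\sum x_i)^2$. Let $X$ be the set of
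$y\in\Z^t$ whose entries are distinct mod $t$ and have sum $\binom t2$. Given $\mu\in\Q^t$,
put $z_i=e(\mu_i)$. For a multiset $C$ let $M(C)$ be the number of its distinct orderings,
which is a multinomial coefficient, and let $M(\mu)=M(\{z_0,\dots,z_{t-1}\})$. With
$q=e(\tau)$ define
\begin{equation}\label{theta}
\Theta_\mu(\tau)=\frac{M(\mu)}{t!}\sum_{y\in X}q^{\|y+t\mu\|^2/2t}.
\end{equation}
We shall see that every $G_\m$ is essentially one of these series. Let $\sigma_1,\sigma_2$
be the first two elementary symmetric functions of the $z_i$, and set
\begin{equation}\label{c12}
c_1(\mu)=-\frac{|\sigma_1|^2-t}{t-1},\qquad
c_2(\mu)=\frac{|\sigma_2|^2-\binom t2}{\binom{t-1}2}+2c_1(\mu).
\end{equation}
Finally, for a prime $p$, divide the multiset $\{z_i\}$ into \emph{$p$-clusters}: two
members lie in the same cluster when their ratio has order $1,p,p^2,\dots$.

\begin{lemma}\label{key}
Let $t\ge3$, and suppose that $\Theta_\mu$ has no zeros in the upper half-plane.
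\begin{enumerate}
\item[(a)] $c_1(\mu)$ is an algebraic integer, and so is $c_2(\mu)$ if $t\ge4$.
\item[(b)] If a prime $p\nmid t$ divides $M(\mu)$, then $p$ divides $M(C)$ for some $p$-cluster $C$.
\item[(c)] If $t\ge5$ is odd and all the $z_i$ have odd order, then
\[
2c_2(\mu)=c_1(\mu)^2+2c_1(\mu)+c_1(2\mu).
\]
\end{enumerate}
\end{lemma}

Section 2 proves Lemma \ref{key} by means of modular units. Section 3 combines it with
results on prime factors of consecutive integers. This proves Theorems \ref{t3} and
\ref{t4}(a), and reduces Theorem \ref{t1} to three cases. Section 4 settles those cases and
proves Theorems \ref{t2} and \ref{t4}(b). The last section discusses affine Weyl orbits and
what remains open.

\section{Modular properties of the generating functions}

Let $\langle\ ,\ \rangle$ be the bilinear form of $\|\cdot\|^2$ on $V=\R^t/\R\mathbf 1$,
where $\mathbf 1=(1,\dots,1)$, and let $\rho=(0,1,\dots,t-1)$. Then $X$ is the disjoint union
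of the sets $w\rho+tL$, $w\in S_t$. Each $t$-core corresponds to $t!$ vectors $y\in X$, and
\[
\|y\|^2/2t=|\pi|+(t^2-1)/24.
\]
In particular $\Theta_0=\eta^t(t\tau)/\eta(\tau)$. For $\mathbf n\in\Z^t$ the maps
\begin{equation}\label{sym}
y\mapsto y+t\mathbf n-\Bigl(\sum n_i\Bigr)\mathbf 1,\qquad y\mapsto(t-1)\mathbf 1-y
\end{equation}
permute $X$. Hence $\Theta_{-\mu}=\Theta_\mu$, and $\Theta_\mu$ depends only on the multiset
$\{z_i\}$, up to a common factor. We make three observations.

\medskip\noindent\textsl{Observation 1}:
Let $y^0\in X$ have type $\m$, let $Tt\equiv1\pmod s$, and put $\mu=Ty^0/s$. Then
\begin{equation}\label{GT}
\Theta_\mu(s^2\tau)=q^{(t^2-1)/24}G_\m(q).
\end{equation}

\noindent\textbf{Proof.}
For $y\in X$ the entries of $sy+tTy^0$ are distinct mod $t$. There is therefore an integer
$c$, independent of $y$, such that $y'=sy+tTy^0-c\mathbf 1$ lies in $X$. Comparing sums
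mod $s$ gives $s\mid c$. The map $y\mapsto y'$ is a bijection from $X$ onto
$\{y'\in X:y'\equiv y^0\bmod s\}$, and $\|y'\|^2=s^2\|y+t\mu\|^2$. Each $t$-core of type
$\m$ occurs $\prod m_j!=t!/M(\mu)$ times in this set. \qed

\medskip
The $z_i$ in Observation 1 are $s$th roots of unity whose multiplicities are the $m_j$. In
the family (i) we may take $\mu=0$ or $\mu=(a,0,\dots,0)$ with $0<a<1$. In the latter case
$\Theta_\mu$ is a power of $q$ times $C_t(q^a;q)$, so \eqref{C} gives a product.

\medskip\noindent\textsl{Observation 2}:
Let $s\mu\in\Z^t$, and let $\delta$ be the smallest positive gap between consecutive
$\mu_i$ on the circle $\R/\Z$. Then
\begin{equation}\label{first}
\Theta_\mu=q^c(1+bq^\delta+\cdots),\qquad b>0,
\end{equation}
and all exponents lie in $c+\frac1s\Z$.

\medskip\noindent\textbf{Proof.}
Let $O\subset V$ be the orbit of $\mu$ under the affine symmetric group $L\rtimes S_t$.
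The stabilizer of $\mu$ has order $t!/M(\mu)$, so
\begin{equation}\label{orbit}
\Theta_\mu=\sum_{x\in O}q^{t\|x-\rho/t\|^2/2}.
\end{equation}
Put $d_i(x)=x_i-x_{i-1}$ for $1\le i<t$, and $d_0(x)=x_0-x_{t-1}+1$. Since
$d_i(\rho/t)=1/t$, reflection in the wall $d_i=0$ adds $d_i(x)$ to the exponent of $x$.
Exactly one point of $O$ has all $d_i\ge0$, and at that point the $d_i$ are the gaps. Any
other point is carried to it by reflections that lower the exponent. The last of these
lowers it by a positive gap. \qed

\medskip\noindent\textsl{Observation 3}:
Put $u_\mu=\Theta_\mu/\Theta_0$, and
\[
\Phi[a,b]=\sum_{y\in X}q^{\|y+ta\|^2/2t}e(\langle y,b\rangle).
\]
For $\gamma=\mat ABCD\in\Gamma(t^3)$ we have
\begin{equation}\label{trans}
u_\mu(\gamma\tau)=e\bigl(\tfrac12ABt\|\mu\|^2\bigr)\,\frac{M(\mu)}{t!}\,
\frac{\Phi[A\mu,B\mu]}{\Theta_0(\tau)}.
\end{equation}
Moreover, with $x=q^{1/t}$,
\begin{equation}\label{S}
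u_\mu(-1/\tau)=M(\mu)\frac{S_\mu(x)}{S_0(x)},\qquad
S_\mu(x)=\sum_{\alpha\in L}\kappa(\alpha)z^\alpha x^{\|\alpha\|^2/2}.
\end{equation}
Here $z^\alpha=\prod z_i^{\alpha_i}$, and $\kappa(\alpha)\in\frac1{t!}\Z$ is the average of
$\xi^\alpha$ over all orderings $\xi$ of the $t$th roots of unity. The series $S_\mu$ begins
$1+c_1(\mu)x$, and for $t\ge4$ the next term is $c_2(\mu)x^2$.

\medskip\noindent\textbf{Proof.}
The lattice $L$ with the form $t\langle\ ,\ \rangle$ is even, and its level divides $t^3$.
The set $X/t$ is a union of cosets of $L$ in its dual. Under $\Gamma(t^3)$ the Jacobi theta
functions of all these cosets have the same multiplier \cite[Section 3]{KP}. Thus
$\phi(\tau,v)=\Theta_0^{-1}\sum_Xq^{\|y\|^2/2t}e(\langle y,v\rangle)$ satisfies
\[
\phi\Bigl(\gamma\tau,\frac v{C\tau+D}\Bigr)
=e\Bigl(\frac{Ct\langle v,v\rangle}{2(C\tau+D)}\Bigr)\phi(\tau,v).
\]
Taking $v=(A\tau+B)\mu$ gives \eqref{trans}.

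Poisson summation over $L$ gives \eqref{S}, at first with $\alpha$ running over
$\Z^t/\Z\mathbf 1$. Multiplying $\xi$ by $\omega_t$ shows that the average of $\xi^\alpha$
vanishes unless $t\mid\sum\alpha_i$. So only $\alpha\in L$ contribute.

The vectors of $L$ with $\|\alpha\|^2=2$ and $4$ are the permutations of $(1,-1,0,\dots)$
and $(1,1,-1,-1,0,\dots)$. The sums of $z^\alpha$ over these two sets are
\[
O_1=|\sigma_1|^2-t,\qquad O_2=|\sigma_2|^2-(t-2)O_1-\tbinom t2 .
\]
At $z=\xi$ we have $\sigma_1=\sigma_2=0$. Dividing by the sizes of the two sets, we find
$\kappa=-1/(t-1)$ and $\kappa=1/\binom{t-1}2$, respectively. This gives \eqref{c12}. \qed

\medskip
By \eqref{sym}, changing $a$ and $b$ by integer vectors multiplies $\Phi[a,b]$ by a root of
unity, when $a$ and $b$ are rational. If $s\mu\in\Z^t$, then \eqref{trans} shows that
$u_\mu$ is invariant under $\Gamma(2s^2t^3)$, and that $u_\mu^{2s^2}$ is invariant under
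$\Gamma(st^3)$.

A modular unit of level $N$ is a modular function for $\Gamma(N)$ with no zeros or poles in
the upper half-plane. For nonzero $v=(v_1,v_2)\in(\frac1N\Z/\Z)^2$, let $g_v$ denote the
$12N$th power of the Siegel function. If $0\le v_1<1$, then $g_v$ is a root of unity times a
power of $q$ times $[e(v_2)q^{v_1};q]^{12N}$. We use two facts from Kubert and Lang
\cite[Chapter 2]{KL}. First, $g_v\circ\gamma=g_{v\gamma}$ for $\gamma\in SL_2(\Z)$. Second,
the $g_v$ generate a subgroup of finite index in the modular units of level $N$ modulo
constants. The appeal to Gauss's lemma below also follows \cite{KL}.

\begin{lemma}\label{unit}
Let $f$ be holomorphic on the upper half-plane, with rational Fourier coefficients, and let
some power of $f$ be a modular unit of level $N$.
\begin{enumerate}
\item[(a)] Suppose that the coefficients of $f\circ\gamma$ lie in a number field and have
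bounded denominators. Then their ratios to the leading coefficient are algebraic integers.
\item[(b)] Let $p^n\,\|\,N$ with $n\ge0$, and let $\gamma\equiv\gamma'\pmod{p^n}$. Then the
leading coefficients of $f\circ\gamma$ and $f\circ\gamma'$ have the same valuation at each
prime above $p$.
\item[(c)] Let $N$ and $j$ be odd, and let $\ell_j$ be the coefficient of $q^{j/N}$ in
$\log f(-1/\tau)$. Then $2\ell_{2j}=2\ell_j+\ell_j'$, where $'$ is the automorphism
$\omega_N\mapsto\omega_N^2$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Write $f^r=c\prod g_v^{a(v)}$, so that $(f\circ\gamma)^r=c\prod g_{v\gamma}^{a(v)}$.

(a) Each $g_v$, divided by its leading term, has algebraic integer coefficients. The same
then holds for $(f\circ\gamma)^r$. It holds for $f\circ\gamma$ by Gauss's lemma for power
series with bounded denominators.

(b) The leading coefficient of $g_{v\gamma}$ is a unit above $p$ unless $v$ has $p$-power
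order. For such $v$ we have $v\gamma=v\gamma'$.

(c) The automorphism $\omega_N\mapsto\omega_N^d$ fixes $f$ and sends $g_{(v_1,v_2)}$ to
$g_{(v_1,dv_2)}$. Multiplying over $d\in(\Z/N\Z)^\times$, we may assume that
$a(v_1,dv_2)=a(v_1,v_2)$. The map $\tau\mapsto-1/\tau$ interchanges $v_1$ and $v_2$ up to
sign. Hence $f(-1/\tau)$, divided by its leading term, equals
\[
\prod_{n\ge1}\ \prod_{b\bmod N}(1-\omega_N^bq^{n/N})^{w(n,b)},\qquad w(2n,b)=w(n,b)\in\Q.
\]
Thus $\ell_j=-\sum_{nl=j}\frac1l\sum_bw(n,b)\omega_N^{bl}$. In $\ell_{2j}$, the terms with
$n$ even add up to $\ell_j$, and those with $l$ even add up to $\ell'_j/2$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{key}.}
Let $s$ be the least common denominator of the $\mu_i$. We apply Lemma \ref{unit} to
$f=u_\mu$ with $N=st^3$. Note that $S_0=E^t(x)/E(x^t)$.

Part (a) follows from \eqref{S} and Lemma \ref{unit}(a). For (c), use Lemma \ref{unit}(c)
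with $j=N/t$. The series $\log S_0=-tx-\frac32tx^2-\cdots$ satisfies that relation.
Therefore so does $\log S_\mu=c_1x+(c_2-\frac12c_1^2)x^2+\cdots$, and $c_1(\mu)'=c_1(2\mu)$.

To prove (b), write $N=p^nN'$ with $p\nmid N'$, and choose $\gamma\in SL_2(\Z)$ with
\[
\gamma\equiv\mat0{-1}10\pmod{p^n},\qquad\gamma\equiv\mat1001\pmod{N'}.
\]
Since $p\nmid t$, we have $\gamma\in\Gamma(t^3)$. Write $\mu\equiv\mu'+\mu''\pmod{\Z^t}$, where
$\mu'$ has denominators prime to $p$, $\mu''$ has $p$-power denominators, and both lie in
$[0,1)^t$. By \eqref{trans}, $\Theta_0\cdot(u_\mu\circ\gamma)$ is a root of unity times
\[
F=\frac{M(\mu)}{t!}\sum_{y\in X}q^{\|y+t\mu'\|^2/2t}\,e\Bigl(-\sum y_i\mu_i''\Bigr).
\]
The $t!/M(\mu)$ permutations fixing $\mu'$ and $\mu''$ act freely on $X$ and preserve the
summand. So $F$ has algebraic integer coefficients. Let $\mathfrak p$ be a prime above $p$.
Every root of unity of $p$-power order is $\equiv1\pmod{\mathfrak p}$, and hence
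\[
F\equiv\frac{M(\mu)}{M(\mu')}\,\Theta_{\mu'}=\Bigl(\prod_CM(C)\Bigr)\Theta_{\mu'}\pmod{\mathfrak p},
\]
where $C$ runs over the $p$-clusters.

On the other hand, the leading coefficient of $u_\mu(-1/\tau)$ is $M(\mu)$, a multiple of $p$.
By Lemma \ref{unit}(b) the leading coefficient of $u_\mu\circ\gamma$ lies in $\mathfrak p$.
By Lemma \ref{unit}(a) all its coefficients do. Thus $F\equiv0\pmod{\mathfrak p}$. Since
$\Theta_{\mu'}$ has leading coefficient $1$ by \eqref{first}, $p$ divides $\prod_CM(C)$. \qed

\section{Roots of unity and the zeros of the generating functions}

Let $m$ be the largest multiplicity among the $z_i$, and put $k=t-m$. We normalize so that
$1$ occurs $m$ times, and we rename the other members $z_1,\dots,z_k$. Throughout this
section we assume that
\[
k\ge2\quad\text{and}\quad\Theta_\mu\text{ has no zeros.}
\]
Note that $M(\mu)=\binom tkM(\{z_1,\dots,z_k\})$. Also, a prime $p$ divides $M(\mu)$
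whenever $m<p^a\le t$ for some $a$. Since $\sigma_1=t-k+\sum z_l$, Lemma \ref{key}(a) says
that $t-1$ divides
\begin{equation}\label{Delta}
\Delta=\Bigl|k-1-\sum_{l=1}^kz_l\Bigr|^2-1=\sum_{l\ne l'}(1-z_l)(1-\bar z_{l'}),
\end{equation}
and that for $t\ge4$
\begin{equation}\label{sig2}
|\sigma_2|^2\equiv t-1\pmod{\tbinom{t-1}2}.
\end{equation}
For $k=2$ we have
\begin{equation}\label{D2}
\Delta=-(1-z_1)(1-z_2)(\bar z_1+\bar z_2).
\end{equation}
The next two lemmas show that $k$ can be neither large nor small.

\begin{lemma}\label{upper}
Let $1\le i<k$, and let $p>k$ be a prime dividing $t-i$. Then at least $k-i$ of
$z_1,\dots,z_k$ have $p$-power order. Consequently
\begin{equation}\label{cost}
\sum_i(k-i)\le k,
\end{equation}
where the sum is over those $1\le i<k$ for which $t-i$ has a prime factor greater than $k$.
\end{lemma}

\noindent\textbf{Proof.}
We have $p\nmid t$ and $p\mid\binom tk$. Lemma \ref{key}(b) gives a $p$-cluster $C$ with
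$p\mid M(C)$. It has more than $k$ members, so it contains $1$. If it has $m+j$ members, then
$p$ divides $(m+1)\cdots(m+j)$. The only multiple of $p$ among $m+1,\dots,m+k$ is $m+k-i$,
so $j\ge k-i$. Different values of $i$ give different primes, and hence disjoint sets of
indices $l$. \qed

\begin{lemma}\label{lower}
We have $t\le(2k-1)^2$.
\end{lemma}

\noindent\textbf{Proof.}
All conjugates of $\Delta$ lie in $[-1,4k(k-1)]$. If $\Delta\ne0$, some conjugate has absolute
value at least $t-1$, and we are done. So let $\Delta=0$, and suppose that $t>(2k-1)^2$.

If $k=2$, then $z_2=-z_1$ by \eqref{D2}, and $\sigma_2=\binom{t-2}2-z_1^2$. Since
$\binom{t-2}2=\binom{t-1}2-(t-2)$, congruence \eqref{sig2} reduces to
$(t-1)\mid2|1-z_1^2|^2$. As $z_1^2\ne1$, this gives $t\le9$, a contradiction.

Let $k\ge3$. By Kronecker's theorem, $\sum z_l=k-1-\zeta$ for a root of unity $\zeta$. We
average this equation over its Galois conjugates. The average of a root of unity other than
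$1$ is at most $\frac12$, with equality only for order $6$. It is at most $0$ if the order is
a prime power. Hence $k-2\le k/2$, so $k\le4$.

The largest consecutive integers composed of the primes $2$ and $3$ are $8$ and $9$. So
$(t-1)(t-2)$ has a prime factor $p\ge5$. By Lemma \ref{upper} we may assume that $z_1$ has
$p$-power order. Now $k-2\le(k-1)/2$. This forces $k=3$, $\zeta=1$, and $z_2,z_3$ of order
$6$. But then $z_1=1-z_2-z_3\in\Q(\omega_6)$, which is impossible. \qed

\medskip
We need two results on primes. Nagura \cite{N} showed that for $x\ge25$ there is a prime in
$(x,6x/5)$. Nair and Shorey \cite{NS} showed the following. If $b\ge2$, $n>100$, and
$n,\dots,n+b-1$ are all composite, then their product has a prime factor greater than
$4.42b$, unless
\[
(n,b)=(125,2),\ (224,2),\ (2400,2),\ (4374,2),\ (350,3).
\]

\noindent\textbf{Proof of Theorem \ref{t3}.}
We show that $t\le150$, for any $\mu\in\Q^t$ satisfying our standing assumption. Suppose
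that $t>150$. Then $k\ge7$ by Lemma \ref{lower}.

\medskip\noindent\textbf{Case 1.} $k\ge t/2$.
Choose primes with $25t/36<p<5t/6<p'<t$. Both exceed $m$, so both divide $M(\mu)$. By Lemma
\ref{key}(b) there are a $p$-cluster with at least $p$ members and a $p'$-cluster with at
least $p'$ members. They share at most one value, so $p+p'\le t+m\le3t/2$. But $p+p'>55t/36$.

\medskip\noindent\textbf{Case 2.} $7\le k\le9$.
Here $t\le289$. The integers in $[146,288]$ with no prime factor greater than $7$ are
\begin{gather*}
147,150,160,162,168,175,180,189,192,196,200,210,\\
216,224,225,240,243,245,250,252,256,270,280,288.
\end{gather*}
At most two of them lie among $t-1,\dots,t-5$. So the sum in \eqref{cost} is at least
$(k-3)+(k-4)+(k-5)$, which exceeds $k$.

\medskip\noindent\textbf{Case 3.} $10\le k<t/2$.
Put $b=\lfloor(k-1)/3\rfloor\ge3$, so that $t-2b>2t/3>100$. Each of the blocks
$t-1,\dots,t-b$ and $t-b-1,\dots,t-2b$ contains a multiple of a prime greater than $k$. This
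is clear if the block contains a prime. Otherwise it follows from \cite{NS}, because
$4.42b\ge3b+3\ge k$; in the exceptional case $13\mid351$ and $k\le12$. So the sum in
\eqref{cost} is at least $2k-3b$, which exceeds $k$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t4}(a).}
By Theorem \ref{t3} we may fix $t$. If $G_\m$ is an eta-quotient, then so is
$u_\mu(-1/\tau)$, up to a constant and a rescaling of $\tau$. So $S_\mu$ has rational
coefficients. By \eqref{S}, $S_{a\mu}=S_\mu$ and $\Theta_{a\mu}=\Theta_\mu$ for every $a$
prime to $s$.

Let $n$ be the largest order of a ratio $z_i/z_j$. The smallest positive gap of $a\mu$ is
always at least $1/n$, and it equals $1/n$ for some $a$. By \eqref{first} it equals $1/n$
for all $a$. Hence every primitive $n$th root of unity is a ratio $z_i/z_j$, and
$\varphi(n)\le t(t-1)$. This leaves finitely many multisets $\{z_i\}$ up to a common factor.
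Now use \eqref{GT}. \qed

\medskip
We turn to Theorem \ref{t1}. From now on $s$ is a prime not dividing $t$, the $z_l$ are $s$th
roots of unity, and $\omega$ is a primitive $s$th root of unity. For $p\ne s$ each
$p$-cluster consists of a single value. So Lemma \ref{key}(b) gives:
\begin{equation}\label{one}
\text{every prime factor of $M(\mu)$ divides $st$.}
\end{equation}

\begin{lemma}\label{red}
One of the following holds: $(s,t)=(3,4)$; or $s=2$, $k=2$ and $t\in\{5,9\}$; or $\m$ is as
in Theorem \ref{t1}\textup{(iv)}.
\end{lemma}

\noindent\textbf{Proof.} There are four cases.

\medskip\noindent\textbf{Case 1.} $k=2$.
If $s=2$, then $\Delta=8$ and $t\ge4$, so $t=5$ or $9$. Let $s$ be odd. By \eqref{D2},
$\Delta$ is a unit times $(1-\omega)^2$ if $z_1\ne z_2$. It is a unit times $2(1-\omega)^2$ if
$z_1=z_2$, and then $t\ge4$. Hence $s=3$, and either $t=4$, or $t=7$ and $z_1=z_2$. In the
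last case $c_1(\mu)=c_1(2\mu)=-2$ and $c_2(\mu)=0$, contrary to Lemma \ref{key}(c).

\medskip\noindent\textbf{Case 2.} $k\ge3$ and $t=6$.
Here $5\mid M(\mu)$, so $s=5$. Put $D_h=\frac12\sum_j(m_j-m_{j+h})^2$. Then
\[
|\sigma_1|^2-1=(1-D_1)(\omega_5+\omega_5^4)+(1-D_2)(\omega_5^2+\omega_5^3),
\]
and Lemma \ref{key}(a) requires $D_1\equiv D_2\equiv1\pmod5$. Table \ref{T1} lists all the
possibilities. The first row has $\sigma_2=0$, contrary to \eqref{sig2}. Only the pair
$\{6,11\}$ remains. It occurs when the residues of multiplicities $3,2,1$ form an arithmetic
progression $j,j+h,j+2h$. Since $\sum y_i=15$, we have $j\equiv h\pmod5$. This is (iv).

\begin{table}[h]
\begin{tabular}{|l|l|}
\hline
multiplicities & $\{D_1,D_2\}$\\
\hline
$2,1,1,1,1$ & $\{1,1\}$\\
$2,2,1,1$ & $\{2,5\}$, $\{3,4\}$\\
$2,2,2$ & $\{4,8\}$\\
$3,1,1,1$ & $\{5,7\}$\\
$3,2,1$ & $\{5,12\}$, $\{8,9\}$, $\{6,11\}$\\
$3,3$ & $\{9,18\}$\\
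\hline
\end{tabular}
\medskip
\caption{}\label{T1}
\end{table}

\noindent\textbf{Case 3.} $k\ge3$, $t\ne6$ and $m<t/2$.
If $t=4$, the $z_i$ are distinct and $3\mid M(\mu)$. Then $s=3$, which is impossible.
Otherwise the interval $(m,t)$ contains powers of two primes not dividing $t$, contrary to
\eqref{one}. For $t\ge12$ there are two primes in $(t/2,t)$. For $t=5,7,8,9,10,11$ take the
pairs $(3,4)$, $(4,5)$, $(5,7)$, $(5,7)$, $(7,9)$, $(7,9)$.

\medskip\noindent\textbf{Case 4.} $3\le k\le t/2$ and $t\ge7$.
We know that $t\le150$ and $t\le(2k-1)^2$. By \eqref{one}, at most one prime factor of
$\binom tk$ does not divide $t$. Every prime power dividing $\binom tk$ is at most $t$. So
$\binom tk\le t^{r+1}$, where $r\le3$ is the number of primes dividing $t$.

Suppose that $t>30$. Then $k\ge4$ and $\binom t4>t^3$, so $r=3$ and $t\ge42$. Then
$\binom t6>t^4$, so $k\le5$ and $t\le81$. This leaves $t=42$ with $k=4,5$, and
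$t=60,66,70,78$ with $k=5$. In these cases $\binom tk$ is divisible by $13\cdot41$,
$29\cdot59$, $7\cdot13$, $17\cdot23$, $11\cdot19$, respectively, a contradiction.

So $t\le30$. Inspection of these rows of Pascal's triangle, with $t\le25$ when $k=3$, leaves
\[
(t,k,s)=(7,3,5),\ (8,3,7),\ (10,3,3),\ (12,5,11),\ (14,3,13),\ (18,3,17).
\]

Let $t=7,8,12$ or $14$. Then $k$ is a prime not dividing $st$, so \eqref{one} forces
$z_1=\dots=z_k=\omega$. Thus $\Delta=k(k-1)|1-\omega|^2$. For $t=8,12,14$ this is not
divisible by $t-1=s$. For $t=7$ put $\theta=\omega+\bar\omega$, so that $\theta^2=1-\theta$.
Then
\[
c_1(\mu)=-3-2\theta,\qquad c_1(2\mu)=-1+2\theta,\qquad c_2(\mu)=4+2\theta.
\]
Lemma \ref{key}(c) would give $8+4\theta=6+6\theta$, which is false.

Let $t=10$. For multiplicities $7,2,1$ we have $|\sigma_1|^2=31\not\equiv1\pmod9$. For
multiplicities $7,3$ we have $|\sigma_2|^2=324\not\equiv9\pmod{36}$. Both contradict Lemma
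\ref{key}(a).

Let $t=18$. The expression
$\Delta=6-2\sum(z_l+\bar z_l)+\sum_{l\ne l'}z_l\bar z_{l'}$ involves at most $13$ of the $17$th
roots of unity, and the coefficient of $1$ lies between $6$ and $12$. If $17$ divided
$\Delta$, all $17$ coefficients would be congruent mod $17$. They are not. \qed

\section{The GBG-rank of $9$-cores mod $2$ and of $6$-cores mod $5$}

We first extend \eqref{C} to two variables, by the method used for \eqref{C} in \cite{BG2}.
The sum below is closely related to the two-point function of $t$-cores, which Yang \cite{Y}
computed using the topological vertex. Put
\[
\psi(z)=\frac zt\,\frac d{dz}\log\frac{[z^t;q^t]}{[z;q]^t}.
\]

\begin{lemma}\label{two}
Let $D(z,w)=\sum_\pi q^{|\pi|}\sum_{i\ne j}z^{y_i}w^{y_j}$, summed over the $t$-cores. Then
\begin{equation}\label{D}
D(z,w)=E(q)E^{t-4}(q^t)\,\frac{[z^t;q^t]\,[w^t;q^t]}{[zw;q]}\,\bigl(\psi(z)+\psi(w)\bigr).
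\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Fix a generic $w$. We have $\psi(qz)=\psi(z)$ and $\psi(1/z)=-\psi(z)$, so the right side is
holomorphic for $z\ne0$. Both sides satisfy $f(qz)=z^{1-t}wf(z)$. On the left, this follows
from the first map in \eqref{sym} with $\mathbf n$ the $i$th unit vector, which adds $y_i$ to
$|\pi|$.

Let $\zeta^t=1$ and $\zeta\ne1$. Then $\sum_i\zeta^{y_i}=0$, so $D(\zeta,w)=-C_t(\zeta w;q)$.
The right side has the same value, because $[z^t;q^t]\psi(z)\to-E^2(q^t)$ as $z\to\zeta$.
The zeros of $C_t(z;q)$ are simple and lie at the points $\zeta q^n$. So the difference of
the two sides, divided by $C_t(z;q)$, is a Laurent series satisfying $f(qz)=wf(z)$. It must
vanish. \qed

\medskip
Let $s=2$, let $t\ge5$ be odd, and let the multiplicities be $t-2$ and $2$. We may take
$\mu=(\frac12,-\frac12,0,\dots,0)$, and then
\[
\Theta_\mu=\tfrac12\,q^{(t^2-1)/24+t/4}D(q^{1/2},q^{-1/2}).
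\]
Letting $w\to1/z$ in \eqref{D} gives
\[
D(z,1/z)=\frac{E^{t-4}(q^t)}{E(q)}\,z^{-t}[z^t;q^t]^2\,z\psi'(z).
\]
At $z=q^{1/2}$ we have $z\psi'(z)=2H_t(q^{1/2})$, where
\[
H_t(q)=H(q)-tH(q^t),\qquad H(q)=\sum_{j\ge1\text{ odd}}\frac{q^j}{(1-q^j)^2}.
\]
Therefore, by \eqref{GT},
\begin{equation}\label{BG}
G_\m(q)=q^{(t^2-1)/8-t}\,\frac{E^{t-8}(q^{4t})E^4(q^{2t})}{E(q^4)}\,H_t(q^2).
\end{equation}
In terms of the Eisenstein series $E_2$ we have $24H=E_2(2\tau)-E_2(\tau)$. Since
$tE_2(t\tau)-E_2(\tau)$ is modular, $H_t$ is a modular form of weight $2$ on $\Gamma_0(2t)$.

For $t=5$, the matrix $\mat3{-1}{10}{-3}\in\Gamma_0(10)$ fixes $\tau=(3+\sqrt{-1})/10$, where
$(10\tau-3)^2=-1$. So $H_5$ vanishes at this point, and $G_\m$ has a zero.

For $t=9$ we claim that
\begin{equation}\label{H9}
H_9(q)=\frac{\eta(2\tau)\eta^4(3\tau)\eta^2(6\tau)\eta(18\tau)}{\eta^2(\tau)\eta^2(9\tau)}.
\end{equation}
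Identities of this shape are studied in \cite{AT}. By the usual criteria for eta-quotients,
the right side is a holomorphic form of weight $2$ on $\Gamma_0(18)$ with trivial character.
This group has index $36$, so it suffices to compare coefficients through $q^6$. Both sides
begin $q+2q^2+4q^3+4q^4+6q^5+8q^6$. Substituting \eqref{H9} into \eqref{BG} gives \eqref{nine}.

\medskip
It remains to prove \eqref{six}. Let $t=6$ and $g(\tau)=\eta^3(3\tau)/\eta(\tau)$. Recall
that $g$ is a form of weight $1$ on $\Gamma(3)$. For $5\nmid h$ put
\[
\mu_h=\tfrac15(0,0,0,h,h,2h),\qquad\nu_h=\tfrac15(0,0,0,0,0,h),
\]
\[
P_h(\tau)=\frac{\Theta_{\nu_h}(5\tau)\,g(\tau)}{g(10\tau)},\qquad
U_h(\tau)=\frac{\Theta_{\mu_h}(5\tau)}{P_h(\tau)}.
\]
These functions depend only on $\pm h$ mod $5$. For $h=1,2$, formula \eqref{C} gives
\begin{equation}\label{P}
P_h=q^{79/24-h}\,\frac{E^3(q^3)E(q^5)E(q^{10})E(q^{30})}{E(q)}\,\frac{[q^{6h};q^{30}]}{[q^h;q^5]}.
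\end{equation}
By \eqref{GT}, identity \eqref{six} says that $U_h=1$. We show that $U_1-1$ has too many
zeros to be nonconstant.

The leading exponent of $\Theta_{\mu_h}(5\tau)$ is also $79/24-h$. A direct count of the
points in \eqref{orbit} gives its first thirteen coefficients, shown in Table \ref{T2}. These
are the numbers of $6$-cores of $15-5h+5n$ of the given type. Expanding \eqref{P} gives the
same numbers. Hence $U_h$ is a power series in $q$, and
\begin{equation}\label{inf}
U_h=1+O(q^{13}).
\end{equation}

\begin{table}[h]
\begin{tabular}{|c|ccccccccccccc|}
\hline
$n$&0&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
$h=1$&1&2&4&4&7&8&11&9&13&15&18&15&18\\
$h=2$&1&1&3&2&6&4&8&6&13&11&16&14&21\\
\hline
\end{tabular}
\medskip
\caption{}\label{T2}
\end{table}

Next let $x=q^{1/30}$ and $\theta=\omega_5^h+\omega_5^{-h}$. By \eqref{c12},
\[
S_{\mu_h}=1-(1+\theta)x+O(x^3),\qquad S_{\nu_h}=1-(4+\theta)x+(3+3\theta)x^2+O(x^3).
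\]
Since $M(\mu_h)=60$ and $M(\nu_h)=6$, formula \eqref{S} and the transformation law of $\eta$
give
\begin{equation}\label{zero}
U_h(-1/\tau)=\frac{S_{\mu_h}(x)}{S_{\nu_h}(x)}\,
\frac{E^3(x)E(x^{30})}{E(x^3)E^3(x^{10})}=1+O(x^3).
\end{equation}

Now let $\gamma=\mat ABCD\in\Gamma(216)$ with $25\mid B$ and $25\mid C$. Applying
\eqref{trans} to $\mat A{5B}{C/5}D$, and the modularity of $g$ to $\gamma$ and to
$\mat A{10B}{C/10}D$, we obtain
\begin{equation}\label{diamond}
U_1\circ\gamma=U_A.
\end{equation}
In particular $U_1$ is invariant under $\Gamma(5400)$. Its expansions in $q$ and in $x$ show
that it is also invariant under $\mat1101$ and $\mat10{30}1$. These two matrices and
$\Gamma(5400)$ generate $\Gamma_1(30)$. So $U_1$ is a function on $X_1(30)$.

Using \eqref{C} with $t=2$ and $t=3$, we can rewrite \eqref{P} as
\[
P_h(\tau)=g(\tau)\,\Theta_{(0,h)/5}(5\tau)\,\Theta_{(0,0,h)/5}(10\tau).
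\]
Thus $U_1$ is a quotient of two forms of weight $\frac52$, both holomorphic at all cusps. The
group $\pm\Gamma_1(30)$ has index $288$ in $SL_2(\Z)$. By the valence formula, $U_1$ has at
most $\frac52\cdot\frac{288}{12}=60$ poles on $X_1(30)$.

The matrices in \eqref{diamond} represent all four cosets of $\pm\Gamma_1(30)$ in
$\Gamma_0(30)$. They give four cusps $\gamma\infty$ of width $1$ and four cusps $\gamma0$ of
width $30$. By \eqref{inf}--\eqref{diamond}, $U_1-1$ has at least $4(13+3)=64$ zeros. Hence
$U_1=1$, and then $U_2=1$ by \eqref{diamond}. This proves Theorem \ref{t2}.

Every case left by Lemma \ref{red} is now decided, the case $(3,4)$ by
\cite[Section 4]{BG3}. This proves Theorem \ref{t1}.

\medskip\noindent\textbf{Proof of Theorem \ref{t4}(b).}
The case $(3,4)$ is in \cite{BG3}. Conversely, suppose that all the generating functions are
products. By \eqref{gbg}, all types with a given GBG-rank have the same value of $c_1(\mu)$.
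Applying Lemma \ref{unit}(a) to the sum of their functions $u_\mu$, we see that $c_1(\mu)$ is
an algebraic integer for every type.

Take the type with $k=2$ and $z_1=z_2=\omega_s$. Then $t-1\ge3$ divides $2|1-\omega_s|^2$. So
$(s,t)$ is $(2,5)$, $(2,9)$, $(3,4)$, $(3,7)$ or $(4,5)$. By Theorem \ref{t1}, only $(3,4)$
and $(4,5)$ remain.

For $(4,5)$, a type must satisfy $\sum jm_j\equiv2\pmod4$. Consider $\m=(1,0,2,2)$. The only
other vector with sum $5$ and the same value of $\sum m_j\omega_4^j$ is $(0,1,1,3)$, which is
not a type. So $G_\m$ is the whole generating function for its GBG-rank. Here $M(\mu)=30$, and
Lemma \ref{key}(b) with $p=3$ shows that $G_\m$ has a zero. \qed

\section{Concluding Remarks}

The proof of Theorem \ref{t3} applies to every $\mu\in\Q^t$, including those whose
denominators are not prime to $t$. Let $\Lambda=\sum a_i\Lambda_i$ be a dominant integral
weight of level $s>0$ for $A_{t-1}^{(1)}$, with Weyl group $W$, and choose $\mu$ with
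$d_i(\mu)=a_i/s$. The proof of Observation 2 shows that $\Theta_\mu(s\tau)$ is a power of $q$
times
\[
F_\Lambda(q)=\sum_{\lambda\in W\Lambda}q^{\operatorname{ht}(\Lambda-\lambda)}.
\]
This series counts core multipartitions \cite{F2}. Gerber and Norton \cite{GN} computed it in
some small cases and point out the difficulty of finding a general formula. The corresponding
signed sum over a regular orbit is always a product, by Macdonald's identity. For the sum
without signs we have proved the following.

\begin{theorem}
Let $t>150$. Then $F_\Lambda$ is a product if and only if $\Lambda=a\Lambda_i+b\Lambda_{i+1}$
for some $i$ mod $t$.
\end{theorem}

In Theorem \ref{t4}(a) one cannot replace eta-quotients by products. Take
$\mu=(0,\frac1{t-1},\dots,\frac{t-2}{t-1},v)$. Completing the square in $v$ gives
\[
\Phi[\mu,0]=\sum_{n\in\Z}K_n(\tau)\,q^{((t-1)v+n+\frac12)^2/(2t-2)},
\]
with $K_n$ independent of $v$. The left side is unchanged by $v\mapsto v+\frac1{t-1}$, so all
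the $K_n$ are equal, and the remaining sum is a Jacobi triple product. At $v=0$ the left side
is a constant times a product when $t=3$, by \eqref{C}, and when $t=4$, by
\cite[(4.9)]{BG3}. So for $t=3$ and $t=4$ every rational $v$ gives a product.

We have not listed all the products with $s$ composite and $t\le150$. It would be interesting
to know whether any product outside the family (i) has $t>9$.

\end{document}
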